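# Optimal chain packings in the partition lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loeb, Damiani and D'Antona covered the lower half of the partition lattice $\Pi_n$ by disjoint saturated chains, in which a chain starting with $k$ blocks rises to $n+1-k$ blocks. We show that for large $n$ the chains can all be made to rise exactly as high as the Stirling numbers allow. For example, chains starting with $n/2$ blocks rise to $\Theta(\sqrt n)$ blocks. We also find the range in which this is possible. Such optimal chains cover all partitions with at least $k$ blocks precisely when $k$ is at least a threshold equal to $\frac{n}{2\log n}(\log\log n-\log\log\log n+O(1))$.

## 1. Introduction

Let $\Pi_n$ be the lattice of partitions of $[n]$, with finer partitions lower. Let $P_j$ be the level of partitions with $j$ blocks, and let $s_j=|P_j|=S(n,j)$. Thus $P_n$ is the bottom level, and $P_{j-1}$ lies directly above $P_j$. Logarithms are natural, and
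$$L=\log n,\qquad \rho=\frac{3\log n}{\log\log n}.$$

### Previous results

Loeb, Damiani and D'Antona [11] cover the levels $P_k$, $k>n/2$, by disjoint symmetric chains. A chain starting in $P_k$ ends in $P_{n+1-k}$. Kung [9] obtained matchings in the lower half by linear algebra. The top-heavy theorem of Huh and Wang [7], extended to all geometric lattices in [2], matches $P_k$ into $P_l$ for $n+1-k\le l\le k$.

For consecutive levels the best result is Canfield's [4], which improves on Kung and on Mullin [12]. For large $n$, the level $P_k$ can be matched into $P_{k-1}$ if $k\ge(\log4+\varepsilon)n/L$, and into $P_{k+1}$ if $k\le(\log 2-\varepsilon)n/L$. Both constants are sharp.

These results carry $P_k$ up to $n+1-k$ blocks, or to about $n\log 4/L$ blocks, and I know of none that goes further. The usual general methods do not apply, because $\Pi_n$ has neither the normalized matching property [13] nor the Sperner property [3].

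### New results

Put $\tau(k)=\min\{l:s_l\ge s_k\}$. Disjoint saturated chains covering $P_k$ cannot all rise above $P_{\tau(k)}$. For $k\ge n/\rho$ we have $\tau(k)=\Theta(k^{1-k/n})$ (see §2).

Call $k$ **attainable** if $P_k\cup\dots\cup P_n$ can be covered by disjoint saturated chains so that, for every $j$, each chain starting in $P_j$ reaches $P_{\tau(j)}$. If $k<n$ is attainable, so is $k+1$.

**Theorem 1.** The least attainable $k$ is
$$\frac{n}{2\log n}\bigl(\log\log n-\log\log\log n+O(1)\bigr).$$

The existence half follows from a more precise statement.

**Theorem 2.** There is an absolute constant $K$ with the following property. Let $0<\varepsilon<1/2$, let $n$ be sufficiently large, and put $l_0=\lfloor n/(K\rho^{3/2})\rfloor$ and $N=s_{l_0}$. Then $\Pi_n$ can be partitioned into saturated chains $\Gamma_1,\Gamma_2,\dots$ such that:

* **(a)** for every $t\le N$, the chain $\Gamma_t$ meets $P_j$ if and only if $s_j\ge t$;
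* **(b)** every chain meets a level $P_j$ with $(\log2-\varepsilon)n/L<j<(\log4+\varepsilon)n/L$.

If $l_0$ is replaced by $\lceil 200n/\rho^{3/2}\rceil$, then no family of disjoint chains satisfies (a).

Part (a) says that the first $N$ chains are *nested* (see [6]). For every $t\le N$, the first $t$ chains cover $\sum_j\min(t,s_j)$ elements, which is the most that $t$ chains can cover. It follows that any union of levels, each of size at most $N$, is strongly Sperner.

Since $s_{n+1-k}\ge s_k$ for $k>n/2$, truncating the chains recovers the theorem of [11] for large $n$. Part (b) says that the same partition also contains matchings throughout Canfield's two ranges. The construction in [11] is explicit and works for all $n$, whereas ours is probabilistic and needs $n$ large.

We also prove that normalized matching does hold between distant levels.

**Theorem 3.** Let $n$ be large, $n/\rho\le k<n$ and $2\le l\le l_0$. Then there are random partitions $X\le Y$ with $X$ uniform on $P_k$ and $Y$ uniform on $P_l$.

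The threshold comes from a divisibility obstruction (§3). For existence, we couple two distant levels (§4), join them by a well-spread random chain (§5), and extract disjoint chains by sampling and Menger's theorem (§§6–7).

## 2. Preliminaries

Throughout, $n$ is large and estimates are uniform in the levels concerned. A quantity is *negligible* if it is $O(n^{-A})$ for every fixed $A$.

### Level sizes

The sequence $(s_j)$ is log-concave [10], hence unimodal. Put $\kappa_l=\max\{k:s_k\ge s_l\}$. Elementary counting gives
$$j^{n-j}\le s_j\le j^n/j!\le e^jj^{n-j},\qquad s_j\le n^2s_{j+1}\quad(j<n).\tag{1}$$
Hence for $j=an/L$ with $1/L\le a\le\log L$,
$$\tfrac1n\log s_j=\log(n/L)+\log a-a+o(1).$$
In particular $\tau(k)\le n/L$ for $k\ge n/\rho$. Since $s_l^{1/n}=\Theta(l)$ for $l\le n/L$, we get $\tau(k)=\Theta(k^{1-k/n})$.

If $l=\Theta(n/\rho^{3/2})$, then $a=\kappa_lL/n$ satisfies $a-\log a=\frac12\log L-\frac32\log\log L+O(1)$. Therefore
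$$\kappa_l=\frac n{2L}\bigl(\log L-\log\log L+O(1)\bigr)\sim\frac{3n}{2\rho}\qquad\text{when }l=\Theta(n/\rho^{3/2}).\tag{2}$$

If $n'\le n$ and $n'/l'\ge L^{1.3}$, a random map $[n']\to[l']$ is surjective with probability $1-o(1)$. So $S(n',l')\sim l'^{\,n'}/l'!$, and
$$e^{n/l}/(2n)\le s_l/s_{l-1}\le e^{2n/l}\qquad(2\le l\le n/L^{1.3}).\tag{3}$$

A *small merge* joins two blocks of size at most $2\rho$. If $n/\rho\le j<n$, at least half the blocks of any $x\in P_{j+1}$ are this small, so $x$ admits $n^{2-o(1)}$ small merges. Any partition arises by a small merge from at most $n2^{4\rho}=n^{1+o(1)}$ partitions. In particular,
$$s_j\ge2s_{j+1}\qquad(n/\rho\le j<n).\tag{4}$$

### Shapes

The *shape* of a partition is its multiset of block sizes, which we call *parts*. There are at most $e^{3\sqrt n}$ shapes. Write $\lambda\le\mu$ if the parts of $\lambda$ can be grouped to form those of $\mu$. Let $w(\lambda)$ be the number of partitions of shape $\lambda$. If $\lambda$ has $j$ parts, put $p_j(\lambda)=w(\lambda)/s_j$.

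Suppose $\nu$ arises from $\lambda$ by merging parts $a$ and $b$. Let $u$ be the number of unordered pairs of blocks of these sizes in a partition of shape $\lambda$. Double counting cover relations gives
$$\frac{u}{n\binom{a+b}a}\le\frac{w(\nu)}{w(\lambda)}\le\frac{n^2}{\binom{a+b}a}.\tag{5}$$

For $k<n$, put $r=n/k$. Let $\xi$ have the truncated Poisson law $\pi(b)=\theta^b/(b!(e^\theta-1))$, $b\ge1$, with $\theta$ chosen so that $\mathbb E\xi=r$. Then
$$r-1\le\theta\le r,\qquad \pi(1)\ge e^{-r},\qquad \pi(b)\le r^b/b!.$$

**Lemma 4.** The $p_k$-probability of any set of shapes is at most $3n$ times the probability that $k$ independent copies of $\xi$ form a shape in that set.

*Proof.* The law $p_k$ is that of $k$ independent copies conditioned on their sum $\Sigma$ being $n$. The mass function $f$ of $\Sigma$ is log-concave, since it is a convolution of log-concave sequences. Apply Jensen's inequality to the piecewise linear extension of $\log f$. This gives $\log f(n)\ge\mathbb E\log f(\Sigma)$. A positive integer variable of mean $n$ has entropy at most $\log(en)$, so $f(n)\ge1/(en)$. ∎

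We use Chernoff bounds freely, including the following form. Let $W$ be a sum of independent terms in $[0,a]$, or a Poisson sum of such terms, or a sum of independent variables of these kinds. Since $e^u\le1+2u$ on $[0,1]$,
$$\Pr(W\ge t)\le\exp\bigl((2\mathbb EW-t)/a\bigr).\tag{6}$$

## 3. The obstruction

**Proposition 5.** There is an $l$ with $100n/\rho^{3/2}\le l\le200n/\rho^{3/2}$ such that $\kappa_l+1$ is not attainable.

*Proof.* For $l$ in this range put $k=\kappa_l+1$, $m=k/l$ and $r=n/k\sim2\rho/3$. By (2), as $l$ runs through the range, $m$ decreases from $(0.015+o(1))\sqrt\rho$ to $(0.0075+o(1))\sqrt\rho$. By (1), (3) and (4),
$$2^{\kappa_l-\kappa_{l+1}}\le s_{\kappa_{l+1}}/s_{\kappa_l}\le n^2e^{2n/l}.$$
So $m$ moves in steps of size $o(1)$. Fix $l$ such that $m$ is at distance at least $1/4$ from every integer.

Call $z\in P_j$ *regular* if $\sum_{B\in z}\bigl||B|-n/j\bigr|\le5j\sqrt{n/j}$. A Poisson variable $\eta$ of mean $\theta\ge1$ satisfies $\mathbb Ee^{\pm(\eta-\theta)/\sqrt\theta}\le e$. Hence, whenever $\mathbb E\xi\ge2$,
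$$\mathbb E\exp\bigl(|\xi-\mathbb E\xi|/\sqrt{\mathbb E\xi}\bigr)\le4e^2<e^4.$$
By Markov's inequality and Lemma 4, at most $3ne^{-j}s_j$ elements of $P_j$ are irregular, for $j=k,l$.

Suppose $x\in P_k$ and $y\in P_l$ are regular and $x\le y$. If a block $B$ of $y$ is a union of $i$ blocks of $x$, then
$$r/4\le|ir-mr|\le\bigl||B|-mr\bigr|+\sum_{A\in x,\ A\subseteq B}\bigl||A|-r\bigr|.$$
Summing over $B$ gives $lr/4\le5l\sqrt{mr}+5k\sqrt r\le10lm\sqrt r$. Thus $m\ge\sqrt r/40>0.02\sqrt\rho$, a contradiction.

So the regular elements of $P_k$, of which there are at least $s_k/2$, lie below only irregular elements of $P_l$. These number at most $3ne^{-l}s_l\le3n^3e^{-l}s_k=o(s_k)$. If $k$ were attainable, all $s_k$ chains through $P_k$ would reach $P_l$, because $\tau(j)\le l$ for $j\ge k$. This is impossible. ∎

## 4. Coupling two distant levels

In §§4–5 fix $n/\rho\le k<n$ and $2\le l\le l_0$. Put $r=n/k$ and $R=n/l$. Then
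$$r\le\rho=o(L),\qquad R\ge K\rho^{3/2}\ge Kr^{3/2},\qquad R/L\to\infty,\qquad k/l=R/r\ge K\sqrt\rho .$$
Put $C=e^{6000}$, $\Delta=\lfloor\sqrt r\rfloor$ and $q=\lceil2C\sqrt r\rceil$. A part is *light* if it is at most $Cr$, and *huge* if it exceeds $R/100$. A multiset of parts is *tame* if its non-light parts total at most $n/1000$.

A *$d$-switch* is either a light part equal to $d$, or a pair of light parts differing by $d$. A multiset is *flexible* if it contains at least $c_0k$ 1-switches and at least $c_0k$ $\Delta$-switches, all disjoint. Here $c_0$ is given by the next lemma.

**Lemma 6.** For a sufficiently small absolute constant $c_0>0$, a collection of at least $k/2$ independent copies of $\xi$ fails to be flexible with probability at most $e^{-c_0k}$.

*Proof.* It suffices to consider $\lceil k/2\rceil$ copies. If $r<4$, then $\Delta=1$ and $\pi(1)\ge e^{-4}$. Apply Chernoff's bound to the number of ones.

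If $r\ge4$, the sizes $\lfloor\theta\rfloor+1,\dots,\lfloor\theta\rfloor+4\Delta$ are light. By Stirling's formula, each has probability $\Omega(1/\Delta)$. Pair off the first $2\Delta$ sizes at distance 1, and the last $2\Delta$ at distance $\Delta$. For each of the two groups, sum over its pairs the smaller of the two multiplicities. These sums count disjoint switches.

Each multiplicity has mean $\Omega(k/\Delta)$, which tends to infinity. So each sum has mean $\Omega(k)$, by Chebyshev's inequality. Changing one variable changes a sum by at most 1. The bounded differences inequality finishes the proof. ∎

Now fix the absolute constant $K$ so large that
$$4qCr\le R/100,\qquad 2ql\le c_0k,\qquad 8C^2/K^2\le c_0/4.\tag{7}$$
This is possible because $q\le3C\sqrt r$ and $l=kr/R$.

**Lemma 7 (packing).** Consider a tame multiset with no huge part and with total $n'\ge n/3$. Let $y_1,\dots,y_{l'}\ge R/3$ be integers with sum $n'$, where $l'\le l$. Then the parts can be put into $l'$ bins so that the load of bin $i$ is within $Cr$ of $y_i$. If the multiset contains $ql$ 1-switches and $ql$ $\Delta$-switches, all disjoint, then the loads can be made exactly $y_i$.

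*Proof.* If the switches are available, assign $q$ of each kind to each $i<l'$. Put the larger or only member of each such switch in bin $i+1$, and the smaller member in bin $i$. By reversing some of these switches we can later transfer any integer amount in $[0,Cr]$ from bin $i+1$ to bin $i$. By (7), every load so far is at most $R/100$.

Next put each non-light part into a bin $i$ whose load is less than $y_i/2$. Such a bin exists, since the total placed stays below $n/6$. No load exceeds its $y_i$ after this.

Put $Y_i=y_1+\dots+y_i$. For $i=1,\dots,l'-1$ in turn, add unused light parts to bin $i$ until the first $i$ bins have total load in $[Y_i-Cr,Y_i]$. The parts cannot run out before this happens, because no later bin is overfull. Put the remaining parts in the last bin.

This proves the first claim. For the second, reverse switches to make each of these partial sums exactly $Y_i$. ∎

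Call a shape $\lambda$ with $k$ parts *typical* if it is tame and flexible, has no huge part, and has at least $n^{0.9}$ ones. Call a shape $\mu$ with $l$ parts *typical* if all its parts are at least $R/2$.

**Lemma 8.** There is a negligible $\delta$ for which the following hold.

* **(A)** Each atypical $\lambda$ can be given a probability distribution $G(\lambda,\cdot)$ on the shapes $\mu\ge\lambda$ with $l$ parts, so that $\sum_{\lambda\text{ atypical}}p_k(\lambda)G(\lambda,\mu)\le\delta p_l(\mu)$ for all $\mu$.
* **(B)** Each atypical $\mu$ can be given a probability distribution $G'(\mu,\cdot)$ on the shapes $\lambda\le\mu$ with $k$ parts, so that $\sum_{\mu\text{ atypical}}p_l(\mu)G'(\mu,\lambda)\le\delta p_k(\lambda)$ for all $\lambda$.

*Proof of (A).* We treat three classes of shapes separately.

*Class 1: $\lambda$ is not tame.* Put its parts one at a time into a currently least loaded one of $l$ bins. Send $\lambda$ to the resulting shape $\mu=\{y_i\}$.

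If $b$ is the last part put in bin $i$, then $y_i\le R+b$. Hence
$$y_i\log(y_i/R)\le(R+b)\log(1+b/R)\le2b+b\log^+(b/R).$$
Taking products over the parts $b$ of $\lambda$, we get
$$p_l(\mu)\ge\frac{n!}{l^n\prod y_i!}\ge e^{-n}\prod_i(R/y_i)^{y_i}\ge e^{-3n}\prod_{b>R}(R/b)^b.$$
There are at most $2^n$ compositions of $n$, so Lemma 4 gives
$$p_k(\lambda)\le3n(2e)^n\prod_{b>Cr}(r/b)^b.$$
Therefore $p_k(\lambda)/p_l(\mu)\le3ne^{5n}C^{-n/1000}=3ne^{-n}$. This remains negligible after summing over all shapes $\lambda$.

*An estimate for tame shapes.* Let $\beta=\{b_1,\dots,b_t\}$ be the multiset of huge parts of a tame shape, and let $M$ be their sum. Then $M\le n/1000$ and $t\le l/10$. Put $n'=n-M$ and $l'=l-t$. Let $p'$ be the shape distribution of a uniform partition of $[n']$ into $l'$ blocks.

Put $\Phi(\beta)=\prod_i(kr^{b_i}/b_i!)$. By Lemmas 4 and 6,
$$p_k(\text{huge parts}=\beta)\le3n\Phi(\beta),\qquad p_k(\text{huge parts}=\beta,\ \text{not flexible})\le3n\Phi(\beta)e^{-c_0k}.\tag{8}$$

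Let $\nu$ be a shape with $l'$ parts and total $n'$. Choosing the $t$ blocks of $\beta$ first counts each partition of shape $\beta\cup\nu$ at most $l^t$ times. So
$$w(\beta\cup\nu)\ge\frac{(n/2)^M\,w(\nu)}{l^t\prod b_i!}.$$
Also $S(n',l')/s_l\ge\frac12l^{-M}(1-t/l)^{n'}\ge\frac12l^{-M}e^{-2tR}$. Together these give
$$\frac{\Phi(\beta)p'(\nu)}{p_l(\beta\cup\nu)}\le2\prod_i n^2e^{2R}(2r/R)^{b_i}\le2e^{-tR},\tag{9}$$
since $b_i>R/100$ and $R/r\to\infty$. A given $\mu$ has at most $n^t$ representations $\beta\cup\nu$ in which $\beta$ has $t$ parts.

*Class 2: $\lambda$ is tame and flexible, but atypical.* Draw $\nu$ from $p'$, conditioned on all its parts being at least $R/2$. This event has probability $1-o(1)$, by Chernoff's bound for a random map $[n']\to[l']$. Send $\lambda$ to $\beta\cup\nu$. By Lemma 7, $\lambda\le\beta\cup\nu$.

By (8) and (9), the shapes with $t\ge1$ send to $\mu$ a total mass of at most $\sum_{t\ge1}12n^{t+1}e^{-tR}p_l(\mu)$. This is a negligible multiple of $p_l(\mu)$.

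The shapes with $t=0$ have fewer than $n^{0.9}$ ones. Since $k\pi(1)=n^{1-o(1)}$, their total probability is negligible by Lemma 4 and Chernoff's bound. For each of them $G(\lambda,\mu)\le2p_l(\mu)$.

*Class 3: $\lambda$ is tame but not flexible.* Put $R'=n'/l'$. By the first claim of Lemma 7, the non-huge parts can be grouped into a shape $\nu$ with $l'$ parts, each within $2Cr$ of $R'$. Send $\lambda$ to $\beta\cup\nu$. Using $v!\le ev(v/e)^v$ and $\log u\le u-1$, we find
$$p'(\nu)\ge\frac{n'!}{l'^{\,n'}\prod\nu_i!}\ge(6R)^{-l}\exp\Bigl(-\sum_i\frac{(\nu_i-R')^2}{R'}\Bigr)\ge e^{-c_0k/2}.$$
For the last step, $l\log(6R)=o(k)$ because $r\le R^{2/3}$, and the sum is at most $8C^2kr^3/R^2\le c_0k/4$.

By (8) and (9), this class sends to $\mu$ a mass of at most $6ne^{-c_0k/2}\sum_{t\ge0}n^te^{-tR}p_l(\mu)$. This proves (A).

*Proof of (B).* Summing (A) over $\mu$ shows that $p_k(\text{typical})\ge1/2$.

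Suppose $\mu$ has exactly $t\ge1$ parts smaller than $R/2$. These total less than $n/2$. Regard the parts of $\mu$ as bins, and draw $\lambda'$ from $p_k$ conditioned on being typical. Set aside $ql$ switches of each kind. The other light parts of $\lambda'$ total at least $0.98n$. Use them to fill the $t$ small bins exactly, cutting at most one part in two for each bin. Fill the other bins exactly by Lemma 7.

We now have $k+t'$ parts, where $t'\le t$. At least $k/2\ge3l$ of them are light, so there are at least $l$ disjoint pairs of light parts sharing a bin. Merge $t'$ such pairs. Let $G'(\mu,\cdot)$ be the law of the resulting shape $\lambda\le\mu$.

The shape $\lambda$ arises from $\lambda'$ by at most $2t$ splits and merges, each involving total size at most $2Cr\le L$. By (5), $p_k(\lambda')\le n^{4t}p_k(\lambda)$. Given $\lambda$, there are at most $(2L^2+1)^{2t}\le n^t$ possible $\lambda'$. Hence $G'(\mu,\lambda)\le2n^{5t}p_k(\lambda)$.

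Chernoff's bound for the union of $t$ fibres of a random map $[n]\to[l]$ shows that the shapes $\mu$ with $t$ small parts have total probability at most $2n^te^{-tR/8}$. Finally, $\sum_{t\ge1}4n^{6t}e^{-tR/8}$ is negligible. ∎

**Proof of Theorem 3.** Consider vectors $0\le u\le p_k$ indexed by the atypical $\lambda$, and $0\le v\le p_l$ indexed by the atypical $\mu$. By Lemma 8, the map
$$(u,v)\mapsto(p_k-vG',\ p_l-uG),$$
restricted to the atypical coordinates, sends this box into itself. By Brouwer's theorem it has a fixed point $(u,v)$.

Put $f_1(\lambda,\mu)=u(\lambda)G(\lambda,\mu)$ and $f_2(\lambda,\mu)=v(\mu)G'(\mu,\lambda)$. The marginals of $f_1+f_2$ equal $p_k$ and $p_l$ on atypical shapes. On typical shapes they are at most $\delta p_k$ and $\delta p_l$.

The two residual measures are therefore nonnegative, supported on typical shapes, and of equal positive mass. Let $f_0$ be their product divided by that mass. By Lemma 7, $\lambda\le\mu$ whenever both are typical.

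Thus $f_0+f_1+f_2$ is a coupling of $p_k$ and $p_l$ supported on pairs $\lambda\le\mu$. Draw a *type* $i\in\{0,1,2\}$ and a pair $(\lambda,\mu)$ with probability $f_i(\lambda,\mu)$. Take fixed representatives $x\le y$ of these shapes, and apply a uniform random permutation of $[n]$ to get $(X,Y)$. ∎

In this coupling the shapes of $X$ and $Y$ are independent given type 0. Moreover, for all $x$ and $y$,
$$\Pr(Y=y,\ \text{type }1)\le\delta/s_l,\qquad\Pr(X=x,\ \text{type }2)\le\delta/s_k.\tag{10}$$

## 5. A well-spread random chain

Put $s=\min(s_k,s_l)$. For $S\subseteq P_k\cup P_l$, put $\operatorname{vol}S=|S\cap P_k|/s_k+|S\cap P_l|/s_l$.

**Proposition 9.** Suppose also that $n^{-2}\le s_k/s_l\le n^2$. There is a random saturated chain $Z=(Z_k,\dots,Z_l)$, with $Z_j\in P_j$, whose ends $X=Z_k$ and $Y=Z_l$ are uniform and which has the following properties.

1. If $\operatorname{vol}S\le1$, then exactly one of $X,Y$ lies in $S$ with probability at least $n^{-0.91}\operatorname{vol}S$.
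2. For every $z$ we have $\Pr(Z_j=z)\le n^{-0.9}/s$ when $l<j<k$, and $\Pr(Z_j=z)\le n^{-20}/s$ when $l<j\le k-25$.
3. For every $v\in P_k\cup P_l$ and every chain $\Gamma$ in $\Pi_n$,
$$\sum_{z\in\Gamma\setminus\{v\}}\Pr(z\in Z\mid v\in Z)\le n^{-1.99}.$$

*Proof.* We use the coupling above. We specify the representatives $x\le y$ and a saturated chain between them, and then permute the whole chain uniformly at random.

**Representatives.** For types 1 and 2 they are arbitrary. For type 0, take any $y$ of shape $\mu$ and put $a=\lceil n^{0.1}\rceil$. For each block size in $y$, mark $a$ blocks of that size, or all of them if there are fewer. Let $T$ consist of all points of the marked blocks of size at most $3a$, together with $a$ points from each larger marked block.

There are at most $\sqrt{2n}$ distinct block sizes, so $|T|=O(n^{0.7})$. Make each point of $T$ a singleton of $x$. After $|T|$ ones are removed from $\lambda$, at least $c_0k/2\ge ql$ switches of each kind remain. Each nonempty set $B\setminus T$ with $B\in y$ has size at least $R/3$. So Lemma 7 completes $x$ to a partition of shape $\lambda$ below $y$.

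**The chain.** Put $j_1=\lceil k/\sqrt{\log L}\rceil$ and $b_*=6L/\sqrt{\log L}$. Call a block of a partition *popular* if its size is at most $b_*$ and that size occurs at least $n/L^3$ times.

A partition with $j\ge j_1$ blocks has at least $j/2$ blocks of size at most $2n/j\le b_*$. At most $b_*n/L^3\le j/4$ of these are unpopular. So it has at least $j/4>l$ popular blocks. Build the chain in three phases.

* From $x$, repeatedly merge two popular blocks lying in the same block of $y$, until reaching some $x'\in P_{j_1}$.
* From $y$, repeatedly split a block into sizes $b,b'$ with $\binom{b+b'}b\ge n^{25}$, staying above or at $x'$. Stop at $y'$ when no such split is possible.
* Join $x'$ to $y'$ by any saturated chain.

**Property 2.** If $z$ has shape $\nu$, then $\Pr(Z_j=z)=\Pr(Z_j\text{ has shape }\nu)/w(\nu)$. We bound the contribution of each phase using (5).

A first-phase merge multiplies $w$ by at least $(n/L^3)^2/(3n4^{b_*})\ge n^{0.99}$. At the level of shapes it can be undone in at most $b_*^2\le n^{0.01}$ ways. This phase therefore contributes at most $n^{-0.98(k-j)}/s_k$.

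A second-phase split multiplies $w$ by at least $n^{23}$, and can be undone in at most $n^2$ ways. This phase contributes at most $n^{-21(j-l)}/s_l$.

Suppose a third-phase step merges sizes $b,b'$ inside a block $B$ of $y'$. The stopping rule gives $\binom{b+b'}b\le\binom{|B|}b<n^{25}$, so the step divides $w$ by at most $n^{26}$. There are at most $j_1=o(k)$ such steps. Throughout this phase, therefore,
$$w(\nu)\ge n^{0.99(k-j_1)-26j_1}w(\lambda)\ge n^{k/2}w(\lambda).$$
The phase contributes at most $e^{3\sqrt n}n^{-k/2}/s_k$. Adding the three contributions proves property 2.

**Property 1.** We use the standard argument deriving expansion from small diameter in a group (compare [1]). Let $\varphi$ be the indicator of $S$, and put $\mathcal E=\mathbb E|\varphi(X)-\varphi(Y)|$. For type-0 representatives $x,y$ and a uniform permutation $g$, put
$$e_{xy}=\mathbb E|\varphi(gx)-\varphi(gy)|,\qquad d(\sigma)=\mathbb E|\varphi(g\sigma x)-\varphi(gx)|.$$
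Then $d(\sigma\sigma')\le d(\sigma)+d(\sigma')$. Also $d=0$ on the stabilizer of $x$, and $d\le2e_{xy}$ on the stabilizer of $y$.

The stabilizer of $y$ can move any set of at most $a$ points into $T$, and every permutation of $T$ fixes $x$. So $d(\sigma)\le4e_{xy}$ whenever $\sigma$ moves at most $a$ points. By grouping transpositions, every permutation is a product of at most $3n^{0.9}$ such permutations. Hence $d\le12n^{0.9}e_{xy}$ everywhere.

Write $\bar\varphi(\lambda)$ for the mean of $\varphi$ over partitions of shape $\lambda$. Averaging over $\sigma$ gives
$$\mathbb E|\varphi(gx)-\bar\varphi(\lambda)|\le12n^{0.9}e_{xy}.$$
We also have $|\bar\varphi(\lambda)-\bar\varphi(\mu)|\le e_{xy}$.

Let $\gamma=\mathbb E[\varphi(Y)\mid\text{type }0]$ and $V=\mathbb E|\varphi(X)-\gamma|$. Since the two shapes are independent given type 0, that type contributes at most $(12n^{0.9}+1)\mathcal E$ to $V$. By (10), type 2 contributes at most $\delta V$, and type 1 contributes at most
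$$\mathcal E+\delta\,\mathbb E|\varphi(Y)-\gamma|\le\mathcal E+\delta(V+\mathcal E).$$
So $V\le13n^{0.9}\mathcal E$. If $\operatorname{vol}S\le1$, then
$$\operatorname{vol}S\le|1-\gamma|\operatorname{vol}S+|\gamma|(2-\operatorname{vol}S)=V+\mathbb E|\varphi(Y)-\gamma|\le27n^{0.9}\mathcal E.$$
This proves property 1.

**Property 3.** We first show that
$$s\Pr(X=x,\ Y=y)\ \text{ is negligible for all }x,y.\tag{11}$$
For types 1 and 2 this follows from (10).

In a type-0 pair, $x$ has $h\ge n^{0.9}$ singletons. There are at least two marked blocks of $y$, and each contains at least $L$ of these singletons. Permuting the singletons therefore produces at least $\binom h{\lceil L\rceil}/n$ distinct images of $y$, a superpolynomial number. Given the representatives and $X$, the partition $Y$ is uniform on an orbit of the stabilizer of $X$. This proves (11).

Now $\Pr(v\in Z)\ge n^{-2}/s$. By property 2, each level $l<j\le k-25$ contributes at most $n^{-18}$ to the sum. The level of $v$ contributes nothing.

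Suppose $v\in P_l$ and $k-25<j\le k$. A value of $Z_j$ is compatible with at most $(n4^{b_*})^{24}\le n^{48}$ values of $X$. So these levels contribute negligibly, by (11).

Suppose $v\in P_k$. Level $l$ contributes negligibly, by (11). Given the representatives and $X=v$, the element $Z_{k-1}$ is uniform on a set of $n^{2-o(1)}$ upper covers of $v$, because the merged blocks are popular. An element at most 24 levels above $v$ lies above at most $\binom{25}2$ of these covers. So the levels $k-25<j<k$ contribute at most $n^{-2+o(1)}$ in total. ∎

## 6. Sampling and linking

Consider the pairs $(k,l)$ with $2\le l\le l_0$ and $k\in\{\kappa_l,\kappa_l+1\}$. Note that $\kappa_1=n$. By (1) and (3),
$$n^{2(\kappa_{l-1}-\kappa_l)}\ge s_{\kappa_l}/s_{\kappa_{l-1}}\ge e^{n/l}/(2n^3).$$
Together with (2), this gives
$$n/\rho+25\le\kappa_l,\qquad \kappa_l+1\le\kappa_{l-1}-25.\tag{12}$$
Also $s_l\le s_{\kappa_l}\le n^2s_{\kappa_l+1}<n^2s_l$. So Proposition 9 applies to every such pair.

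Make the following random choices independently.

* For each pair $(k,l)$, let $H_{k,l}$ be a multiset of independent copies of $Z$. Their number is Poisson with mean $\Lambda=n^{10}s$, where $s=\min(s_k,s_l)$.
* Let $E\subseteq\Pi_n$ contain each partition independently with probability $n^{-0.96}$.

Let $D_1$ be a fixed maximal chain. For $l\ge2$, let $D_l$ consist of the elements in levels $l<j\le\kappa_l-25$ that lie on a chain of $H_{\kappa_l,l}$ or $H_{\kappa_l+1,l}$. Let $E_l$ be the part of $E$ in levels $\kappa_l-25<j<\kappa_l$. Put
$$D=\bigcup_lD_l,\qquad F_l=D_1\cup\dots\cup D_{l-1}\cup E_l.$$
For each partition with at least $2n^2$ lower covers, *designate* $2n^2$ of them in advance.

**Lemma 10.** With probability $1-o(1)$, statements (S1)–(S4) hold for every $H_{k,l}$, and (S5) and (S6) hold.

* **(S1)** Each $v\in P_k\cup P_l$ lies on $(1\pm n^{-2})\Lambda\operatorname{vol}\{v\}$ chains.
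* **(S2)** If $\operatorname{vol}S\le1$, at least $\frac12n^{-0.91}\Lambda\operatorname{vol}S$ chains have exactly one end in $S$.
* **(S3)** Each element in a level $l<j<k$ lies on at most $\Lambda/(2s)$ chains.
* **(S4)** For each $v\in P_k\cup P_l$, at most $2n^{-0.95}\Lambda\operatorname{vol}\{v\}$ of the chains through $v$ meet $F_l\setminus\{v\}$.
* **(S5)** If $n/\rho\le j<n$, each $x\in P_{j+1}$ has at least $n^{1.03}$ small merges leading into $E$.
* **(S6)** For each partition, $D$ contains at most $n^{1.01}$ of its upper covers and at most $n^{1.01}$ of its designated lower covers.

*Proof.* We have $|\Pi_n|\le n^n$. So, apart from (S2), it suffices to bound each individual failure probability by $\exp(-\Omega(n^{1.01}))$.

Statements (S1), (S3) and (S5) are Chernoff bounds. The relevant means are, respectively, at least $n^8$, at most $n^{9.1}$, and at least $n^{1.04-o(1)}$.

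By property 2, the expected number of sampled chains that put a given element into $D$ is at most $2n\cdot n^{10}\cdot n^{-20}=2n^{-9}$. A chain meets each level at most once, so (6) with $a=1$ gives (S6).

For (S4), let $W=\sum_{z\in F_l\setminus\{v\}}\Pr(z\in Z\mid v\in Z)$. Bound $W$ by a sum with one term for $D_1$, one for each sampled chain contributing to $D_2,\dots,D_{l-1}$, and one for each element of $E_l$. By property 3, each term is at most $n^{-1.99}$. The conditional probabilities sum to at most 1 on each level, so the mean of this sum is at most
$$n^{-1.99}+2n^{-8}+25n^{-0.96}.$$
By (6), $W\le n^{-0.95}$ except with probability at most $\exp(-n^{1.04}/2)$. The set $F_l$ is independent of $H_{k,l}$. Given $F_l$, the count in (S4) is Poisson with mean at most $W\Lambda\operatorname{vol}\{v\}$. Chernoff's bound now gives (S4).

For (S2) we use Karger's cut-counting theorem [8], as in his work on graph sampling. It states that in a weighted graph with $m$ vertices and minimum cut $c>0$, for each integer $i\ge1$, at most $m^{2i}$ cuts have weight at most $ic$.

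Give each pair $(x,y)\in P_k\times P_l$ the weight $\Lambda\Pr(X=x,Y=y)$. By property 1, $c\ge n^7$. The number of sampled chains crossing a cut is Poisson, with mean equal to the weight of the cut. So the probability that some cut receives less than half its weight is at most
$$\sum_{i\ge1}n^{2n(i+1)}e^{-in^7/8},$$
which is negligible. Property 1 now gives (S2). ∎

Fix an outcome satisfying (S1)–(S6). By (S5) and (S6), each $x\in P_{j+1}$ with $j\ge n/\rho$ has at least $n^{1.02}$ small merges leading into $E\setminus D$. Each partition arises from at most $n^{1+o(1)}$ small merges. Hall's theorem therefore gives injections
$$g_j:P_{j+1}\to(E\cap P_j)\setminus D,\qquad x<g_j(x)\qquad(n/\rho\le j<n).\tag{13}$$

**Lemma 11 (linking).** Let $(k,l)$ be one of our pairs. Let $U\subseteq\Pi_n$ satisfy $|U\cap P_k|=|U\cap P_l|=u$, and suppose $U\cap P_j\subseteq F_l$ for $l\le j\le k$. Then there are $s-u$ disjoint saturated chains from $P_k$ to $P_l$ that avoid $U\cup E_l$ and use only elements of chains of $H_{k,l}$.

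*Proof.* Form a digraph, directed upwards, from the chains of $H_{k,l}$ that avoid $U\cup E_l$. Let $W$ be a set of its vertices meeting every directed path from $P_k$ to $P_l$. By Menger's theorem it suffices to prove $|W|\ge s-u$.

The argument below is symmetric in the two end levels. So we may assume that $A=P_k\setminus(U\cup W)$ has volume at most that of $P_l\setminus(U\cup W)$. Put
$$B=W\cap P_l,\qquad W^\circ=W\setminus(P_k\cup P_l),\qquad\alpha=\operatorname{vol}A,\qquad\alpha'=\operatorname{vol}B.$$
Then $\alpha+\alpha'\le1$, and
$$|W|=s_k(1-\alpha)-u+s_l\alpha'+|W^\circ|\ge s-u+|W^\circ|-s(\alpha-\alpha').$$

Let $e^+$ count the chains of $H_{k,l}$ from $A$ to $P_l\setminus B$, and let $e^-$ count those from $P_k\setminus A$ to $B$. By (S1), and by (S2) applied to $A\cup B$,
$$e^+-e^-\ge\Lambda(\alpha-\alpha')-n^{-2}\Lambda(\alpha+\alpha'),\qquad e^++e^-\ge\tfrac12n^{-0.91}\Lambda(\alpha+\alpha').$$
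A chain counted by $e^+$ either meets $W^\circ$, or meets $U\cup E_l$ at an element other than its end in $A$. By (S3) and (S4),
$$2e^+\le\Lambda|W^\circ|/s+4n^{-0.95}\Lambda\alpha.$$
Since $\frac12n^{-0.91}>n^{-2}+4n^{-0.95}$, these inequalities give $s(\alpha-\alpha')\le|W^\circ|$. Hence $|W|\ge s-u$. ∎

## 7. Proofs of Theorems 1 and 2

**Theorem 2(a).** By induction on $l\le l_0$, we construct disjoint saturated chains $\Gamma_1,\dots,\Gamma_{s_l}$ satisfying (a). We also require their union $U_l$ to satisfy
$$\begin{aligned}U_l\cap P_j&\subseteq D_1\cup\dots\cup D_l&&(l<j\le\kappa_l-25),\\ U_l\cap E\cap P_j&\subseteq D&&(l<j<\kappa_l).\end{aligned}\tag{14}$$
For $l=1$ take $\Gamma_1=D_1$.

Let $l\ge2$, and write $U=U_{l-1}$ and $\kappa=\kappa_l$. The set $U$ has exactly $s_{l-1}$ elements in each level $l\le j\le\kappa_{l-1}$, and it contains all other levels. By (12) and (14), Lemma 11 applies with $u=s_{l-1}$ for both $k=\kappa+1$ and $k=\kappa$. It gives two families of disjoint chains ending in $P_l$. The first starts at all the elements of $P_{\kappa+1}\setminus U$. The second starts in $P_\kappa$ and has $s_l-s_{l-1}$ members.

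Regard the union of the two families as an upward directed network with unit vertex capacities. Its sources are its vertices in $P_\kappa\cup P_{\kappa+1}$, and its sinks are its vertices in $P_l$. Augment the first family to a maximum flow. Augmenting paths never free a source already in use. We obtain $s_l-s_{l-1}$ disjoint saturated chains that avoid $U\cup E_l$ and cover both $P_l\setminus U$ and $P_{\kappa+1}\setminus U$. All of them meet $P_\kappa$.

Now extend these chains downwards. For $j=\kappa+1,\dots,\kappa_{l-1}-1$ in turn, attach each $x\in P_{j+1}\setminus U$ below $g_j(x)$. By (13) and (14), $g_j(x)\notin U$, so at that moment $g_j(x)$ is the lowest element of a new chain.

Every new chain meets all the levels $l\le j\le\kappa$. For $\kappa<j\le\kappa_{l-1}$, exactly $s_j-s_{l-1}$ new chains meet $P_j$. Number the new chains $s_{l-1}+1,\dots,s_l$ in order of decreasing length. Then (a) holds for them.

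In levels $l<j<\kappa$, the old chains lie in $D_1\cup\dots\cup D_{l-1}$. In those levels the new chains avoid $E_l$ and use only elements of chains of $H_{\kappa,l}$ and $H_{\kappa+1,l}$. So (14) holds for $U_l$, and the induction is complete.

**Theorem 2(b).** Put $U=U_{l_0}$. The chains already built cross the whole window in (b). All remaining elements lie in levels $l_0<j\le\kappa_{l_0}$. We match them towards the window along cover relations.

First suppose $(\log4+\varepsilon)n/L\le j+1\le\kappa_{l_0}$. We match $P_{j+1}\setminus U$ into $P_j\setminus U$. If $j\ge n/\rho$, use $g_j$.

Otherwise $U\cap P_j\subseteq D$, by (12) and (14). Allow only merges of two blocks of size at most $b=(1+\varepsilon/4)n/(j+1)$. Each element of $P_{j+1}$ admits $\Omega_\varepsilon(n^2/L^2)$ such merges, and at most $n^{1.01}$ of them lead into $D$. Each element of $P_j$ arises from at most $n4^b\le n^{2-\Omega(\varepsilon)}$ of them. Hall's theorem gives the matching.

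Next suppose $l_0<j\le(\log2-\varepsilon)n/L$. By convexity, each element of $P_j$ has at least $j(2^{n/j-1}-1)\ge2n^2$ lower covers. By (S6) and (14), at least $n^2$ of them lie outside $U$. Each element of $P_{j+1}$ has fewer than $n^2$ upper covers. So Hall's theorem matches $P_j\setminus U$ into $P_{j+1}\setminus U$.

Concatenate these matchings, and treat unmatched elements in the window as one-element chains. This partitions $\Pi_n\setminus U$ into saturated chains that meet the window.

**Theorem 1 and the last assertion of Theorem 2.** Suppose disjoint chains satisfy (a) with $N\ge s_l$. For $j>\kappa_l$, the chains $\Gamma_1,\dots,\Gamma_{s_j}$ cover $P_j$, and they all meet $P_{\tau(j)}$. So $\kappa_l+1$ is attainable. By Proposition 5, this rules out $N=s_{\lceil200n/\rho^{3/2}\rceil}$.

The same observation shows that $\kappa_{l_0}+1$ is attainable. The least attainable $k$ therefore lies between $\kappa_l+1$, with $l$ from Proposition 5, and $\kappa_{l_0}+1$. Both $l$ and $l_0$ are $\Theta(n/\rho^{3/2})$, so (2) gives Theorem 1. ∎
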